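\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\UU{{\mathbb U}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\pp{{\mathbf p}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finite transversals and definable compactness in $P$-minimal fields}
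\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a definable family of closed and bounded subsets of $K^n$, with $K$ a $P$-minimal field, is met by a finite set as soon as among any infinitely many of its members some $n+1$ have a common point. The number $n+1$ is optimal. This follows from a theorem on arbitrary definable families, which also shows that nested families suffice to test the definable compactness of any interpretable space, answering a question of Johnson. Definable types and curves do not suffice: we construct a $P$-minimal expansion of $\QQ_p$ with a closed unbounded plane set in which every definable type has a limit. In it curve selection fails, some type over $\QQ_p$ is not definable, and definable types are not dense among non-forking types.
\end{abstract}

\maketitle

In an o-minimal structure, the natural definable substitutes for compactness agree on Hausdorff spaces. One may use directed families of closed sets, finite transversals, definable types or curves \cite{AG}, a result with roots in the work of Dolich \cite{Dol} and of Peterzil and Pillay \cite{PP}. And\'ujar Guerrero and Johnson \cite[Theorem 8.11]{AGJ} proved the analogue for pure $p$-adically closed fields. Less is known for an arbitrary $P$-minimal field $K$. Cubides Kovacsics and Delon \cite[Theorem (A)]{CD} proved that definable nested families of closed and bounded subsets of $K$ have non-empty intersection, and Johnson \cite[Proposition 2.6]{Joh} extended this to directed families in $K^n$. We replace directedness by the weakest possible hypothesis.

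A family of sets has the \emph{$(\omega,m)$-property} if in every infinite sequence of its members some $m$ terms have a common point. A \emph{transversal} is a set meeting every member.

\begin{customthm}{(A)}\label{thm:A}
Let $K$ be a $P$-minimal field and $\cF$ a definable family of closed and bounded subsets of $K^n$, whose union has dimension $d$. Then $\cF$ has a finite transversal if and only if it has the $(\omega,d+1)$-property.
\end{customthm}

A directed family with a finite transversal has a common point, so this contains the two results just quoted, on which our proof relies. One cannot replace $d+1$ by $d$, nor the finite transversal by a point (Remark \ref{rem:sharp}).

Behind Theorem \ref{thm:A} lies a statement with no topology in it. Call a \emph{chain} a definable decreasing family $(Z_\gamma)_{\gamma\in\Gamma}$ of non-empty sets indexed by the value group. A chain \emph{enters} a set $X$ if $Z_\gamma\subseteq X$ for some $\gamma$.

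\begin{customthm}{(B)}\label{thm:B}
Let $K$ be a $P$-minimal field and $\cF$ a definable family of subsets of $K^n$, whose union has dimension $d$. Then $\cF$ has the $(\omega,d+1)$-property if and only if there are finitely many chains such that every member of $\cF$ is entered by one of them.
\end{customthm}

Let us compare this with earlier work. The definable $(p,q)$-theorem \cite{BK,Kap,BKR} splits a family into finitely many definable subfamilies with the finite intersection property. That property does not produce points, even for closed and bounded sets, whereas chains do. Simon and Starchenko \cite[Theorem 5]{SS} obtain definable types in dp-minimal theories satisfying a condition (D), which follows from the existence of definable Skolem functions. Theorem \ref{thm:B} for pure $p$-adically closed fields can be derived from their result and \cite{AGJ}. However, $P$-minimal fields need not have definable Skolem functions \cite{CN}, and Theorem \ref{thm:D} below will show that the route through definable types is closed in general. The use of $(\omega,m)$ in place of the usual $(p,q)$-property follows \cite{AG2}.

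Johnson asked whether, in $P$-minimal fields, interpretable spaces are definably first countable and their definable compactness can be tested on nested families \cite[footnote to Remark 2.9]{Joh}. Both answers are positive.

\begin{customthm}{(C)}\label{thm:C}
Let $S$ be an interpretable topological space in a $P$-minimal field, and suppose that $S$ is the image of a definable set of dimension $d$ under an interpretable map. Every point of $S$ has a chain as a basis of neighbourhoods. Moreover, the following are equivalent:
\begin{enumerate}
\item every chain of closed sets has non-empty intersection;
\item every directed definable family of non-empty closed sets has non-empty intersection;
\item every definable family of closed sets with the finite intersection property has a finite transversal;
\item every definable family of closed sets with the $(\omega,d+1)$-property has a finite transversal.
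\end{enumerate}
\end{customthm}

The list in \cite{AGJ} has two more entries, convergence of definable types and of curves. One would like to add them, and to replace chains by definable types in Theorem \ref{thm:B}. This is impossible, already for the usual topology of $\QQ_p^2$. A \emph{limit} of a type is a point in the closure of each of its sets.

\begin{customthm}{(D)}\label{thm:D}
For every prime $p$ there are a $P$-minimal expansion $\cK$ of $\QQ_p$ and a closed unbounded definable set $Z\subseteq\QQ_p^2$ such that:
\begin{enumerate}
\item every definable type over $\cK$ concentrating on $Z$ has a limit in $Z$;
\item if $A\subseteq\QQ_p\setminus\{0\}$ accumulates at $0$, then every definable map $A\to Z$ has a definable restriction converging at $0$ to a point of $Z$;
\item some $2$-type over $\cK$ is not definable;
\item some formula in two variables does not fork over $\cK$ and belongs to no global $\cK$-definable type.
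\end{enumerate}
\end{customthm}

By (2), curve selection fails at infinity. By (3), Delon's theorem that all types over the field $\QQ_p$ are definable \cite{Del} does not extend to $P$-minimal expansions. By (4), condition (D) cannot be removed from the theorem of Simon and Starchenko.

Section \ref{sec:1} collects the background. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:2}, and Theorem \ref{thm:D} in Section \ref{sec:3}.

\section{Preliminaries}\label{sec:1}

A \emph{$P$-minimal field} is an expansion $K$ of a field elementarily equivalent to a finite extension of $\QQ_p$ such that, in every model of its theory, each definable subset of the line is semialgebraic, that is, definable in the ring language. Definable means definable with parameters, possibly in imaginary sorts. We write $v$ for the valuation, $\cO$ for its ring, $\Gamma$ for the value group, $q$ for the size of the residue field and $P_m$ for the set of non-zero $m$-th powers. For tuples, $v(x)=\min_i v(x_i)$ and $B_\gamma(a)=\{x: v(x-a)\geq\gamma\}$. The frontier of $X$ is $\partial X=\cl(X)\setminus X$.

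In Sections \ref{sec:1} and \ref{sec:2} we work in a monster model $\UU\succ K$, and a \emph{model} is a small elementary substructure of $\UU$.

\subsection{Dimension, compactness and forking}

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item Definable subsets of $\Gamma$ are Presburger definable \cite{Clu}. So they are eventually periodic, and have a maximum when non-empty and bounded above.
\item Algebraic closure has the exchange property, finite sets in a definable family have bounded size, and infinite definable subsets of $\UU$ contain a ball \cite{HM}. For the associated dimension, $\dim\cl(\partial X)=\dim\partial X<\dim X$ when $X\neq\emptyset$ \cite{CDL}.
\item The theory is dp-minimal and dp-rank equals dimension \cite{Sim,SW}.
\item A directed definable family of non-empty closed and bounded subsets of $K^n$ has non-empty intersection, and projections of closed and bounded definable sets are closed and bounded \cite{CD}, \cite[Fact 2.1 and Proposition 2.6]{Joh}.
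\end{enumerate}
\end{fact}

The next statements hold in all dp-minimal theories. The first three are in \cite[Theorem 1.1 and Section 3]{CK}, and the last is \cite[Theorem 2.8]{Sim}.

\begin{fact}\label{fact:fork}
Let $M$ be a model and $b$ a tuple.
\begin{enumerate}
\item A formula does not divide over $M$ if and only if it does not fork over $M$, if and only if it belongs to a global $M$-invariant type.
\item There is an $M$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$ such that $\{\varphi(x,b_i):i<\omega\}$ is inconsistent whenever $\varphi(x,y)$ is over $M$ and $\varphi(x,b)$ divides over $M$.
\item If $\varphi(x,b)$ divides over $M$, this is witnessed by a Morley sequence of some global coheir of $\tp(b/M)$.
\item A global $M$-invariant type in one field variable is $M$-definable or finitely satisfiable in $M$.
\end{enumerate}
\end{fact}

We also need a standard consequence of the bound on dp-rank.

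\begin{lemma}\label{lem:helly}
Let $(X_y)$ be an $M$-definable family of subsets of an $M$-definable set of dimension at most $d$, and let $(b_i)$ be $M$-indiscernible. If $d+1$ of the sets $X_{b_i}$ have a common point, then any finitely many do.
\end{lemma}

\begin{proof}
Otherwise there is a largest $k>d$ such that $k$ of them meet. Stretch the sequence so that it is indexed by $\{1,\dots,k\}\times\ZZ$ in lexicographic order, and take $a\in\bigcap_j X_{b_{j,0}}$. Then $a\notin X_{b_{j,1}}$ for each $j$. The $k$ rows are mutually indiscernible over $M$ and none is indiscernible over $Ma$. Hence $a$ has dp-rank at least $k$ over $M$, against Fact \ref{fact:basic}(3).
\end{proof}

\subsection{Balls}

Say that $X$ \emph{cuts} $B$ if $B$ meets both $X$ and its complement.

\begin{lemma}\label{lem:cut}
For every definable family $(X_y)$ of subsets of $\UU$ there is an integer $N$ such that, for all $y$ and $\gamma$, the set $X_y$ cuts at most $N$ balls of radius $\gamma$.
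\end{lemma}

\begin{proof}
By saturation it suffices to find a bound, independent of $\gamma$, for a single set $X$. By $P$-minimality and quantifier elimination \cite{PR}, we may assume $X=\{x: f(x)\in P_m\}$ for a non-zero polynomial $f$. Choose an integer $c>0$ with $B_c(1)\subseteq P_m$. If $v(x-\alpha)\leq\gamma-c$ for all roots $\alpha$ of $f$ in an algebraic closure, then $f(x')/f(x)\in B_c(1)$ for all $x'\in B_\gamma(x)$, so $B_\gamma(x)$ is not cut. For each $\alpha$, the points $x\in\UU$ with $v(x-\alpha)>\gamma-c$ lie in one ball of radius $\gamma-c$. So at most $q^c\deg f$ balls are cut.
\end{proof}

\begin{lemma}\label{lem:core}
Let $(W_u)$ be an $A$-definable family of non-empty subsets of $\UU$, and $(X_y)$ a definable family of subsets of $\UU$. There are an integer $s$ and an $A$-definable family $(\cB_u)$, where $\cB_u$ is a set of at most $s$ balls or singletons contained in $W_u$, such that for all $u$ and $y$ some member of $\cB_u$ is not cut by $X_y$.
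\end{lemma}

\begin{proof}
If $W_u$ is finite, take its singletons. If $W_u=\UU$, start with the ball $\cO$. Otherwise $W_u$ contains a maximal ball. Among the radii of maximal balls of $W_u$ let $\gamma$ be the one closest to $0$, non-negative in case of a tie, and start with all maximal balls of radius $\gamma$. Their number is bounded uniformly in $u$ by Lemma \ref{lem:cut}, since each lies in a ball of radius $\gamma-1$ cut by $W_u$. Now split each starting ball into $q^j$ balls of equal radius, where $q^j$ exceeds the bound of Lemma \ref{lem:cut} for $(X_y)$.
\end{proof}

\section{Chains and transversals}\label{sec:2}

\subsection{Points of non-forking sets}

We begin with closed and bounded sets. The inductive step below uses the idea of \cite[Lemma 2.4]{Sim}.

\begin{proposition}\label{prop:closed}
If a closed and bounded definable set $X\subseteq\UU^n$ does not fork over a model $M$, then it meets $M^n$.
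\end{proposition}

\begin{proof}
Let $\pp$ be a global $M$-invariant type containing $X$, and suppose first that $n=1$. By Fact \ref{fact:fork}(4) we may assume that $\pp$ is $M$-definable. The balls belonging to $\pp$ then form a non-empty $M$-definable nested family. Their set of radii is closed under successor, since the residue field is finite, and so it is cofinal. By Fact \ref{fact:basic}(4) these balls meet in exactly one point. This point lies in $M$ and in $\cl(X)=X$.

Now let $X=X_b\subseteq\UU^n\times\UU$ and take $(b_i)$ as in Fact \ref{fact:fork}(2). The set $X_{b_0}\cap X_{b_1}$ belongs to $\pp$. Its projection to $\UU^n$ is therefore closed, bounded and non-forking over $M$, and by induction it contains some $m\in M^n$. The fibres of $X_{b_0}$ and $X_{b_1}$ over $m$ meet, so by Lemma \ref{lem:helly} any finitely many of the fibres of the $X_{b_i}$ over $m$ meet. Hence the fibre of $X$ over $m$ does not divide over $M$, and the case $n=1$ applies to it.
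\end{proof}

For a definable set $X\subseteq\UU^n$ put
\[
X^{[\gamma]}=\{x\in\cl(X): v(x)\geq-\gamma\text{ and }B_\gamma(x)\cap\partial X=\emptyset\}.
\]
These are closed and bounded subsets of $X$. They increase with $\gamma$ and their union is $X\setminus\cl(\partial X)$.

\begin{proposition}\label{prop:open}
Let $M\prec M'$ be models and $X\subseteq\UU^n$ an $M'$-definable set which does not fork over $M$. Let $\delta>\Gamma(M')$. Then $X$ meets $N^n$ for every model $N\supseteq M$ with $\delta\in\Gamma(N)$.
\end{proposition}

\begin{proof}
Let $\pp$ be a global $M$-invariant type containing $X$. Shrinking $X$, assume that it has least dimension among the $M'$-definable sets in $\pp$. Then $X\setminus\cl(\partial X)\in\pp$. Write $X=X_b$ with $b$ a tuple from $M'$, and let $Y\ni b$ be $M$-definable with $\dim Y=\dim(b/M)$. Call $(c_0,\dots,c_n)\in Y^{n+1}$ \emph{$\gamma$-good} if
\[
X_{c_0'}^{[\gamma]}\cap\dots\cap X_{c_n'}^{[\gamma]}\neq\emptyset\quad\text{whenever } c_i'\in Y\cap B_\gamma(c_i)\text{ for all }i.
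\]
The set of $\gamma$-good tuples is open in $Y^{n+1}$ and increases with $\gamma$.

We claim that any realisations $b_0,\dots,b_n$ of $\tp(b/M)$ form a $\gamma$-good tuple for some $\gamma$. Let $a$ realise $\pp$ over $Mb_0\dots b_n$. By invariance $a\in X_{b_i}\setminus\cl(\partial X_{b_i})$ for each $i$. Choose $t\neq0$ with $v(t)$ above the value group of a model containing $Mab_0\dots b_n$. Then no $b_i$ lies in the $Mat$-definable set
\[
Y_0=\{c\in Y: a\notin X_c^{[v(t)]}\}.
\]
Non-forking implies algebraic independence, and $t$ is not algebraic over $Mab_i$. Thus $\dim(b_i/Mat)=\dim Y>\dim\partial Y_0$, so $b_i\notin\cl(Y_0)$. The claim follows, with $a$ as the common point.

By compactness there is an $M$-definable $Y'\subseteq Y$ containing $b$ such that every tuple in $(Y')^{n+1}$ is $\gamma$-good for some $\gamma$. For dimension reasons $b\notin\cl(\partial Y')$, so $b$ lies in the closed and bounded $N$-definable set $C=(Y')^{[\delta]}$. The tuples of $C^{n+1}$ which are not $\gamma$-good form a decreasing family of closed and bounded sets with empty intersection. By Fact \ref{fact:basic}(4), all tuples of $C^{n+1}$ are $\gamma$-good for a single $\gamma$, which we may take in $\Gamma(N)$.

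All conjugates of $b$ over $N$ lie in $C$. Hence any $n+1$ conjugates of $X_b^{[\gamma]}$ over $N$ meet. By Lemma \ref{lem:helly} this set does not divide over $N$, and by Proposition \ref{prop:closed} it meets $N^n$.
\end{proof}

\subsection{From points to chains}

The following takes the place of Skolem functions.

\begin{proposition}\label{prop:decide}
Let $M$ be a model, let $A\supseteq M$, and suppose that $\tp(b/A)$ is finitely satisfiable in $M$. If $W\subseteq\UU^n$ is non-empty and $A$-definable and $X\subseteq\UU^n$ is $Ab$-definable, then $W$ has a non-empty $A$-definable subset which is not cut by $X$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $W\subseteq\UU^n\times\UU$ have projection $V\subseteq\UU^n$, and write $X=X_b$ for an $A$-definable family $(X_y)$. Apply Lemma \ref{lem:core} to the fibres $W_u$, $u\in V$, and $X_{y,u}$. Let $c_{u,y}$ be the colouring of $\cB_u$ which records whether each member is contained in, disjoint from, or cut by $X_{y,u}$.

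We claim that there are a tuple $m$ from $M$ and a non-empty $A$-definable $V'\subseteq V$ such that $c_{u,b}=c_{u,m}$ for all $u\in V'$. Start with $V_0=V$. Suppose we have a non-empty $A$-definable $V_i$ and $m_1,\dots,m_i$ in $M$ such that $c_{u,m_1},\dots,c_{u,m_i},c_{u,b}$ are pairwise distinct for all $u\in V_i$. This is a condition on $b$ expressed by a formula over $A$, so it also holds with some $m_{i+1}$ from $M$ in place of $b$. By induction on $n$, there is a non-empty $A$-definable $V_{i+1}\subseteq V_i$ on which the equality $c_{u,b}=c_{u,m_{i+1}}$ holds everywhere or nowhere. In the first case the claim is proved, and in the second we continue. The process stops, since each $\cB_u$ has at most $3^s$ colourings.

Consider the set of $(u,x)$ such that $u\in V'$ and $x$ lies in a member of $\cB_u$ contained in $X_{m,u}$, and the analogous set for members disjoint from $X_{m,u}$. Both are $A$-definable subsets of $W$ which $X$ does not cut, and one of them is non-empty.
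\end{proof}

\begin{theorem}\label{thm:fork}
A definable set $X\subseteq\UU^n$ does not fork over a model $M$ if and only if some $M$-definable chain enters $X$.
\end{theorem}

\begin{proof}
An $M$-definable chain which enters $X$ enters all its conjugates over $M$, so $X$ does not divide. Conversely, let $X$ be non-forking and defined over $Mb$. Take a model $M'\supseteq Mb$ and $\delta>\Gamma(M')$ divisible by every positive integer. By Fact \ref{fact:basic}(1), an $M'$-definable subset of $\Gamma$ contains $\delta$ if and only if, for some integer $r\geq1$, it contains all sufficiently large multiples of $r$. For fixed $r$ the latter condition is first order in the parameters. It follows that $\tp(b/M\delta)$ is finitely satisfiable in $M$.

Let $\nu$ enumerate a model containing $M\delta$. Every realisation of $\tp(\nu/M\delta)$ enumerates such a model, and so has an $n$-tuple of entries in $X$ by Proposition \ref{prop:open}. By compactness there is a non-empty $M\delta$-definable set $W\subseteq(\UU^n)^e$, for some $e$, each of whose elements has one of its $e$ coordinates in $X$. Applying Proposition \ref{prop:decide} $e$ times, we may assume that it is always the same coordinate. Projecting, we obtain a non-empty $M\delta$-definable subset of $X$.

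Write this subset as $W_\delta$ for an $M$-definable family $(W_\gamma)$. There is $r\geq1$ such that $\emptyset\neq W_\gamma\subseteq X$ for all sufficiently large multiples $\gamma$ of $r$. Then $Z_\gamma=\bigcup\{W_{\gamma'}:\gamma'\geq\gamma,\ \gamma'\in r\Gamma\}$ defines the required chain.
\end{proof}

We can now prove the first three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Finitely many chains as in the statement give the $(\omega,m)$-property for all $m$, by the pigeonhole principle. Conversely, let $\cF=(X_b)_{b\in Y(K)}$ have the $(\omega,d+1)$-property.

Suppose that $X_b$ divides over $K$ for some $b\in Y(\UU)$, and let $(b_i)$ be given by Fact \ref{fact:fork}(3). Call a sequence of parameters \emph{bad} if any $d+1$ of the corresponding sets have empty intersection. By Lemma \ref{lem:helly}, $(b_i)$ is bad. Suppose $c_1,\dots,c_m\in Y(K)$ are such that $(c_1,\dots,c_m,b_0,\dots,b_d)$ is bad. By indiscernibility it remains bad after adding $b_{d+1}$. Since $\tp(b_{d+1}/Kb_0\dots b_d)$ is finitely satisfiable in $K$, it remains bad after adding some $c_{m+1}\in Y(K)$ instead. We obtain an infinite bad sequence in $Y(K)$, a contradiction.

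By Theorem \ref{thm:fork}, each $X_b$ with $b\in Y(\UU)$ is therefore entered by a $K$-definable chain. For a given chain, the set of $b$ such that it enters $X_b$ is $K$-definable. By compactness, finitely many of these sets cover $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A finite transversal gives the $(\omega,d+1)$-property. For the converse take chains as in Theorem \ref{thm:B}, keeping only those which enter some member of $\cF$. Each is eventually bounded, so the closures of its sets have a common point by Fact \ref{fact:basic}(4). This point lies in every closed set that the chain enters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Pulling families back to the field sort and pushing chains forward, we may apply Theorem \ref{thm:B} to interpretable sets. Then (1) implies (4) as in the last proof. The implications (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate.

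Let $(U_b)_{b\in Y}$ be the definable family of basic open sets containing a given point. The sets $Y_b=\{c\in Y: U_c\subseteq U_b\}$ are non-empty and form a directed family. Take finitely many chains for it by Theorem \ref{thm:B}. One of them, say $(Z_\gamma)$, enters every $Y_b$: otherwise choose for each chain a member that it does not enter, and consider a member contained in all of these. The sets $\bigcup_{c\in Z_\gamma}U_c$ form the required basis.
\end{proof}

\begin{remark}\label{rem:sharp}
For $d\geq1$ and $t\in\cO$ let $H_t=\{x\in\cO^d: t^d+x_1t^{d-1}+\dots+x_d=0\}$. Any $d$ of these closed and bounded sets meet, and each point lies in at most $d$ of them. So $d+1$ is optimal in Theorem \ref{thm:A}. Next, if $\gamma>\ZZ$, the closed sets $\cO\setminus B_\gamma(a)$, $a\in\cO$, have the finite intersection property but no common point.
\end{remark}

\section{A $P$-minimal field without curve selection}\label{sec:3}

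We adjoin to $\QQ_p$ an approximation to a series whose exponents accumulate at $0$, prove $P$-minimality, and then pass to a reduct which forgets the constant term. Adjoining a function only up to an error term is the device of \cite{CN}, and series with accumulating exponents appear in o-minimality in \cite{DS}. The proof combines Kaplansky's analysis of pseudo-limits with an inequality of Ax--Schanuel type, used as in Hrushovski's constructions.

\subsection{The theory}

Fix primes $p<\ell_1<\ell_2<\cdots$ and put $s_k=1/\ell_k$. An element of $\QQ_p^\times$ whose valuation is divisible by $\ell_k$ has a unique $\ell_k$-th root. Choose elements $\beta_{k,r}\in\QQ_p$, for $k\geq1$ and $0\leq r<\ell_k$, which are algebraically independent over $\QQ$ and satisfy $v(\beta_{k,r})=k$. Let $D$ be the semialgebraic set $\bigcup_{m\geq1}p^m(1+p^2\ZZ_p)$. For $x\in D$ and $j,k\geq0$ define
\[
g_{j,k}(x)=\sum_{l=1}^k\binom{-s_l}{j}\chi_l(x),\qquad\text{where }\chi_l(x)=\beta_{l,r}\,(p^{-r}x)^{-s_l}\text{ for }v(x)\equiv r\!\!\pmod{\ell_l}.
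\]
These functions are semialgebraic. The binomial coefficients are non-zero rationals in $\ZZ_p$, and $v(\chi_l(x))\geq l-s_lv(x)$. So $g_j(x)=\lim_kg_{j,k}(x)$ exists and has valuation at least $-v(x)$. The binomial series gives, for $v(\varepsilon)\geq2$,
\[
g_j(x(1+\varepsilon))=(1+\varepsilon)^j\sum_{m\geq0}\binom{j+m}{j}g_{j+m}(x)\,\varepsilon^m.
\]

Expand the ring language by constants for the $\beta_{k,r}$ and by binary predicates $G_j$, $j\geq0$. Write $G_j(x)$ for the fibre over $x$. Let $T$ consist of the theory of the field $\QQ_p$ with these constants and the following axioms, for all $j,k\geq 0$ and $N\geq1$.
\begin{enumerate}
\item[(T1)] $G_j(x)$ is a ball of radius $v(x)$ if $x\in D$, and is empty otherwise.
\item[(T2)] If $y\in G_j(x)$, then $v(y-g_{j,k}(x))\geq\min\{v(x),\,k-s_{k+1}v(x)\}$.
\item[(T3)] If $v(\varepsilon)\geq2$, $Nv(\varepsilon)\geq2v(x)$ and $y_i\in G_i(x)$ for $j\leq i<j+N$, then
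\[
(1+\varepsilon)^j\sum_{m<N}\binom{j+m}{j}y_{j+m}\,\varepsilon^m\in G_j(x(1+\varepsilon)).
\]
\end{enumerate}
By the estimates above, $\QQ_p$ with $G_j(x)=B_{v(x)}(g_j(x))$ is a model of $T$.

Fix $K\models T$. A \emph{closed subfield} is a relatively algebraically closed subfield of $K$ containing the constants. It is an elementary subring \cite{PR}. It is a submodel exactly when it meets $G_j(x)$ for every $j$ and each of its elements $x\in D$.

Call $x\in D$ \emph{small} if $v(x)>\ZZ$. For small $x$, let $w_x$ be the coarsening of $v$ by the largest convex subgroup not containing $v(x)$. It is henselian, with divisible value group and residue characteristic $0$. Write $x\sim x'$ if $w_x(x'/x-1)>0$, that is, if $Nv(x'/x-1)\geq v(x)$ for some integer $N\geq 1$. This is an equivalence relation on small elements. A \emph{$j$-limit at $x$} is a point in the intersection of the nested balls
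\[
I_{j,k}(x)=\{y: v(y-g_{j,k}(x))\geq-s_{k+1}v(x)\},\qquad k\geq0.
\]
By (T2), every element of $G_j(x)$ is a $j$-limit at $x$.

\begin{remark}\label{rem:transfer}
Being a $j$-limit is unaffected by adding an element of $\cO$. If $x\sim x'$, then $\chi_k(x')-\chi_k(x)\in\cO$ for all large $k$. So if $y$ is a $j$-limit at $x$, then $y+g_{j,k}(x')-g_{j,k}(x)$ is a $j$-limit at $x'$ for large $k$.
\end{remark}

\subsection{Independence of limits}

For a valuation $w$ and a field $E$, we write $wE$ for the value group, $Ew$ for the residue field, and $\RV(E)$ for the quotient of $E^\times$ by $\{z: w(z-1)>0\}$. The group $\RV(E)$ is an extension of $wE$ by $(Ew)^\times$. We use two classical facts. If $\kappa$ is finitely generated over a relatively algebraically closed subfield $\kappa_0$, then $\kappa^\times/\kappa_0^\times$ is free abelian. If $\kappa$ is finitely generated over $\QQ$, then $\kappa^\times$ is free abelian modulo roots of unity.

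\begin{remark}\label{rem:trace}
Let $\ell$ be a prime and $\kappa\subseteq\kappa'$ fields of characteristic $0$, where $\kappa'$ has no non-trivial $\ell$-th root of unity. If $a\in\kappa'\setminus\kappa$ and $a^\ell\in\kappa$, then $X^\ell-a^\ell$ is irreducible over $\kappa$, so $a$ has degree $\ell$ and trace $0$. Taking traces, in a vanishing sum of elements of $\kappa'$ whose $\ell$-th powers lie in $\kappa$, the terms lying in $\kappa$ already sum to $0$. For $\ell=\ell_k$ this applies to $\kappa'=K$ and, by Hensel's lemma, to $\kappa'=Kw_x$.
\end{remark}

Let $M\subseteq F$ be closed subfields and $w=w_x$ for some small $x$. Then $wM$ is divisible, and $Mw$ is relatively algebraically closed in $Kw$ by Hensel's lemma. Say that $F$ is \emph{Abhyankar over $M$} if it is algebraic over $M(\bar t,\bar u)$ for finite tuples $\bar t,\bar u$ in $F$, where the values of $\bar t$ are $\QQ$-linearly independent over $wM$ and the residues of $\bar u$ are algebraically independent over $Mw$.

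\begin{lemma}\label{lem:indep}
Suppose that $F$ is Abhyankar over $M$ for $w$. Let $x_1,\dots,x_n\in F$ be small and pairwise inequivalent, with $w_{x_i}=w$, and suppose that none is equivalent to an element of $M$. For finitely many pairs $\lambda=(i,j)$, let $y_\lambda\in K$ be a $j$-limit at $x_i$. Then the $y_\lambda$ are algebraically independent over $F$.
\end{lemma}

\begin{proof}
For $\lambda=(i,j)$ put $\rho_\lambda=w(x_i)>0$ and $z_{k,\lambda}=g_{j,k}(x_i)\in F$, and let $h_k=z_k-z_{k-1}$. Then
\[
w(h_{k,\lambda})=-s_k\rho_\lambda<w(y_\lambda-z_{k,\lambda}).
\]
Write $\partial_\alpha P$ for the Taylor coefficients of a polynomial $P$. We prove by induction on the degree that every non-zero $P\in F[(Y_\lambda)_\lambda]$ satisfies
\begin{equation}\label{eq:S}\tag{E1}
P(y)\neq0\quad\text{and}\quad w(\partial_\alpha P(y))-s_k\,\alpha\cdot\rho>w(P(y))\ \text{ for all }\alpha\neq0\text{ and all large }k.
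\end{equation}
Note that \eqref{eq:S} implies $w(P(z_k)-P(y))>w(P(y))$ for large $k$. Constants satisfy \eqref{eq:S}, so let $P$ be non-constant.

\medskip
\emph{Step 1: linearisation.} By induction, the non-zero first derivatives $\partial_\lambda P$ satisfy \eqref{eq:S}. So
\[
\mu_k=\min_\lambda\bigl(w(\partial_\lambda P(y))-s_k\rho_\lambda\bigr)
\]
is finite, and $w(\partial_\alpha P(y))-s_k\,\alpha\cdot\rho>\mu_k$ for $|\alpha|\geq2$ and large $k$. The sequence $\mu_k$ is strictly increasing. If it ever exceeds $w(P(y))$, then \eqref{eq:S} holds. We therefore assume $\mu_k<w(P(y))$ for all $k$ and look for a contradiction.

The expressions in the minimum are affine in $s_k$. Hence, for large $k$, the minimum is attained on a fixed set $J$ of indices, on which $\rho_\lambda$ and $w(\partial_\lambda P(y))$ are both constant. For $\lambda\in J$ put $c_\lambda=\partial_\lambda P(z_{k_0})\in F$, for a fixed large $k_0$. Expanding $P(z_{k-1})$ around $y$ gives, for large $k$,
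\begin{equation}\label{eq:lin}\tag{E2}
w\Bigl(P(z_{k-1})+\sum_{\lambda\in J}c_\lambda h_{k,\lambda}\Bigr)>\mu_k,\qquad w(c_\lambda h_{k,\lambda})=\mu_k\ \ (\lambda\in J).
\end{equation}
Fix $\lambda_0\in J$. After renumbering, its first entry is $1$.

\medskip
\emph{Step 2: $\chi_k(x_1)$ is new.} Let $E\subseteq F$ be a finite extension of $M(\bar t,\bar u)$ containing the $x_i$, the $c_\lambda$ and the coefficients of $P$. Let $E_k$ be generated over $E$ by the $\chi_l(x_i)$ with $l\leq k$. We claim that for large $k$ the class of $\chi_k(x_1)$ in $\RV(K)$ is not in $\RV(E_{k-1})$.

By Remark \ref{rem:trace}, $E_{k-1}/E$ is a tower of extensions of degree less than $\ell_k$. So its ramification index and residue degree are prime to $\ell_k$. By the same remark, $\RV(E_{k-1})/\RV(E)$ has no $\ell_k$-torsion. Now $\chi_k(x_1)^{\ell_k}\in x_1^{-1}M^\times$. If the claim failed for $k$, the class of $\chi_k(x_1)$ would lie in $\RV(E)$, and that of $x_1$ would be divisible by $\ell_k$ in $\RV(E)/\RV(M)$.

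This last group is free abelian. Indeed, $wE/wM$ is finitely generated and torsion-free, and $Ew$ is finitely generated over $Mw$. The class of $x_1$ is non-trivial, as $x_1$ is not equivalent to an element of $M$. It is therefore divisible by only finitely many primes, which proves the claim.

\medskip
\emph{Step 3: passing to residues.} For $(i,j)\in J$, let $d_{ij}$, $a_i$ and $\xi_{ik}$ be the non-zero residues of $c_{ij}/c_{\lambda_0}$, $x_i/x_1$ and $\chi_k(x_i)/\chi_k(x_1)$. Dividing \eqref{eq:lin} by $c_{\lambda_0}\chi_k(x_1)$, we obtain for large $k$ an equation in $Kw$:
\[
\pi_k+\sum_{(i,j)\in J}\binom{-s_k}{j}d_{ij}\,\xi_{ik}=0.
\]
Here $\pi_k$ is the residue of $P(z_{k-1})/(c_{\lambda_0}\chi_k(x_1))$. All terms have their $\ell_k$-th power in $E_{k-1}w$. By Step 2, $\pi_k$ is zero or lies outside $E_{k-1}w$. By Remark \ref{rem:trace}, the sum over those $(i,j)\in J$ with $\xi_{ik}\in E_{k-1}w$ vanishes. It includes all terms with $i=1$.

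Let $\kappa$ be generated over $\QQ$ by the $d_{ij}$ and $a_i$. As $w$ is trivial on the field generated by the constants, we identify them with their residues. Let $r_i<\ell_k$ be the remainder of $v(x_i)$ modulo $\ell_k$. Then
\[
\beta_{k,r_1}\xi_{ik}=\beta_{k,r_i}\eta_{ik},\qquad\text{where }\eta_{ik}^{\ell_k}=p^{r_i-r_1}a_i^{-1}\text{ and }\eta_{1k}=1.
\]
Since $\kappa$ has finite transcendence degree, for large $k$ the elements $\beta_{k,r}$, $r<\ell_k$, are algebraically independent over $\kappa$. So our sum still vanishes if we keep only the terms with $r_i=r_1$. For these, $\xi_{ik}^{\ell_k}=a_i^{-1}$.

If $i\neq1$, then $a_i$ is not a root of unity. For if $a_i^e=1$, then $z=x_i/x_1$ is a $v$-unit, so it lies in $1+p^2\cO$. Then $v(z^e-1)=v(z-1)+v(e)$, which gives $x_i\sim x_1$. Consequently $a_i$ is not an $\ell_k$-th power in $\kappa$ for large $k$. A last application of Remark \ref{rem:trace} leaves
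\[
\sum_{j\,:\,(1,j)\in J}\binom{-s_k}{j}d_{1j}=0\qquad\text{for all large }k.
\]
The left side is a fixed non-zero polynomial evaluated at $s_k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:AS}
Let $M\subseteq F$ be closed subfields and $n\geq1$. Suppose $F$ contains small elements $x_1,\dots,x_n$, none equivalent to an element of $M$, and a $j_i$-limit $y_i$ at each $x_i$. If the pairs $(x_i/{\sim},j_i)$ are distinct, then $\trdeg(F/M)>n$.
\end{proposition}

\begin{proof}
We may assume the transcendence degree is finite, and argue by induction on $n$. Let $w$ be the coarsest of the $w_{x_i}$, and let $n_1\geq1$ be the number of $i$ with $w_{x_i}=w$. Take maximal tuples $\bar t,\bar u$ in $F$ as in the definition of Abhyankar, and let $F_0$ be the relative algebraic closure of $M(\bar t,\bar u)$. Since $wF_0$ is divisible and $F_0w$ is relatively algebraically closed in $Kw$, we have $\RV(F_0)=\RV(F)$. So each $x_i$ is equivalent to an element of $F_0$. By Remark \ref{rem:transfer} we may assume that all $x_i$ lie in $F_0$ and that equivalent ones are equal. In particular $F_0\neq M$. Lemma \ref{lem:indep} gives $\trdeg(F/F_0)\geq n_1$.

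If $w_{x_i}\neq w$, then $w(x_i)=0$ and hence $w(y_i)\geq0$. An element of $F_0$ with the same $w$-residue as $y_i$ is again a $j_i$-limit at $x_i$. Thus $\trdeg(F_0/M)>n-n_1$, by induction if $n_1<n$ and because $F_0\neq M$ otherwise.
\end{proof}

\subsection{$P$-minimality}

\begin{proposition}\label{prop:bf}
Let $K,K'$ be $\aleph_1$-saturated models of $T$ and $\sigma\colon M\to M'$ an isomorphism between countable submodels. Suppose that $\sigma$ carries the ring type of $a\in K$ over $M$ to the ring type of $a'\in K'$ over $M'$. Then $\sigma$ extends to an isomorphism between countable submodels sending $a$ to $a'$.
\end{proposition}

\begin{proof}
We build closed subfields $F_0\subseteq F_1\subseteq\cdots$ and extend $\sigma$ to them, keeping it elementary in the ring language. Let $F_0$ be the relative algebraic closure of $M(a)$, with $\sigma(a)=a'$. At stage $m$ we choose an index $j_m$, a small $x_m\in F_m$ not equivalent to an element of $M$, and $y_m\in G_{j_m}(x_m)$. We let $F_{m+1}$ be the relative algebraic closure of $F_m(y_m)$. We use a single representative $x_m$ for each $\sim$-class and never repeat a pair $(x_m,j_m)$. By bookkeeping, every class which meets $\bigcup_mF_m$ but not $M$ is treated with every index $j$. (If $F_0$ meets no such class, we stop at $F_0$.)

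Let us extend $\sigma$ to $F_{m+1}$. We have $\trdeg(F_m/M)\leq m+1$, and $F_m$ contains limits for the $m$ earlier pairs. By Proposition \ref{prop:AS}, it contains no $j_m$-limit at $x_m$. So any finite set $C\subseteq F_m$ is disjoint from some $I_{j_m,k}(x_m)$. The radius of the next ball $I_{j_m,k+1}(x_m)$ is larger by an infinite amount. On that ball, the valuation of $y-c$ and its class modulo each $P_e$ are therefore constant, for each $c\in C$. By cell decomposition \cite{Den}, the balls $I_{j_m,k}(x_m)$, $k\geq0$, determine a complete ring type over $F_m$. It is realised by $y_m$, and its image under $\sigma$ is realised by any element of $G_{j_m}(\sigma x_m)$. We send $y_m$ to such an element and extend to $F_{m+1}$.

Let $F=\bigcup_mF_m$. By (T1) it remains to find, for each $x\in F\cap D$ and each $j$, some $y\in F\cap G_j(x)$ with $\sigma y\in G_j(\sigma x)$. If $v(x)\in\ZZ$, then (T2) shows that $y=g_{j,k}(x)$ works for $k\geq2v(x)$. If $x\in M$ or $x=x_m$, such a $y$ exists by hypothesis or by construction. Every other $x$ is equivalent to an element of one of these last two kinds, and (T3) provides $y$.
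\end{proof}

\begin{corollary}\label{cor:pmin}
The theory $T$ is model complete and all its models are $P$-minimal.
\end{corollary}

\begin{proof}
Isomorphisms between countable submodels are elementary in the ring language. By Proposition \ref{prop:bf} and saturation they form a back-and-forth system, so they are elementary. This gives model completeness. The proposition then says that a $1$-type over a countable model is determined by its ring part. By compactness, every definable subset of the line is semialgebraic.
\end{proof}

\subsection{Forgetting the constant term}

In a model of $T$, define
\[
R(x,x',z)\iff x,x'\in D,\quad v(x)\leq v(x')\quad\text{and}\quad z\in G_0(x')-G_0(x).
\]
Let $\cK$ be the field $\QQ_p$ expanded by $R$. As a reduct of a $P$-minimal structure, it is $P$-minimal. Put
\[
Z=\{(x,y): x\in D\text{ and }y-G_0(x)\subseteq\cO\},\qquad Z_\gamma=\{(x,y)\in Z: v(x)\geq\gamma\}.
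\]
These sets are definable in $\cK$. Indeed, for a rational number $e_0\in G_0(p)$, we have $(x,y)\in Z$ if and only if $R(p,x,z)$ holds for some $z$ with $y-z-e_0\in\cO$.

\begin{proposition}\label{prop:notype}
No definable type over $\cK$ contains all the sets $Z_\gamma$, $\gamma\in\ZZ$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $(\xi,\eta)$ realise it in an elementary extension of $(\QQ_p,(G_j)_j)$. The ball $\eta-G_0(\xi)$ lies in $\cO$ and has infinite radius. So it is infinitesimally close to some $c\in\ZZ_p$. For $x\in D(\QQ_p)$ and $y\in\QQ_p$,
\[
R(x,\xi,\eta-y)\iff\eta-G_0(\xi)\subseteq y-G_0(x)\iff y\in G_0(x)+c.
\]
As the type is definable, the relation $y\in G_0(x)+c$ is defined in $\cK$ by a formula $\psi(x,y)$ involving only the ring operations, $R$ and parameters.

Let $M\prec(\QQ_p,(G_j)_j)$ be a countable model containing $c$ and these parameters. Let $N\succ M$ contain an element $e\neq0$ with $v(e)>\ZZ$. Let $N^e$ be obtained from $N$ by replacing every ball $G_0(x)$ with $G_0(x)+e$. Then $N^e\models T$. Axiom (T2) is preserved because its bound is at most $k<v(e)$. Axiom (T3) is preserved because $y_0$ occurs only when $j=0$, and then with coefficient $1$. For $x\in D(M)$ we have $G_0(x)+e=G_0(x)$. So $M$ is a submodel of $N^e$, and $M\prec N^e$ by Corollary \ref{cor:pmin}.

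Hence $\psi(x,\cdot)$ defines $G_0(x)+c$ in $N$ and $G_0(x)+e+c$ in $N^e$, where $G_0$ is taken in $N$. But $N$ and $N^e$ have the same relation $R$, so these two balls are equal. This is false when $v(x)>v(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In $\QQ_p$ we have $Z=\{(x,y): x\in D,\ y-g_0(x)\in\ZZ_p\}$. The function $g_0$ is continuous, so each $Z\setminus Z_\gamma$ is compact. As $x\to0$ the term $\chi_1(x)$ dominates $g_0(x)$, and $v(g_0(x))\to-\infty$. Thus $Z$ is closed and unbounded.

(1) By Proposition \ref{prop:notype}, a definable type on $Z$ contains one of the compact sets $Z\setminus Z_\gamma$, and has a limit there.

(2) Let $f\colon A\to Z$ be definable, and let $\pp$ be a type over $\cK$ containing $A$ and all balls around $0$. By $P$-minimality and compactness, for every definable family of subsets of $\QQ_p$ there is $m$ such that each member, near $0$, is a union of cosets of $P_m$. Hence $\pp$ is definable. By (1), its image under $f$ has a limit $z\in Z$. Take such an $m$ for the family $(f^{-1}(B_\gamma(z)))_\gamma$, and let $C$ be the coset of $P_m$ belonging to $\pp$. Then $f$ restricted to $A\cap C$ tends to $z$.

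(3) Take any complete type containing all the $Z_\gamma$.

(4) Let $\delta>\ZZ$ lie in the value group of a monster model. The set $Z_\delta$ does not fork over $\cK$, by Theorem \ref{thm:fork}. A $\cK$-definable type containing it would contradict Proposition \ref{prop:notype}.
\end{proof}

One question remains open to us. In pure $p$-adically closed fields, definable compactness of interpretable spaces is definable in families \cite{AGJ}. Is this true in every $P$-minimal field?

\end{document}
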